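\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gM}{\mathfrak M}
\newcommand{\qt}{{\rm qt}}
\newcommand{\Tr}{{\sf Tr}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem*{main1}{Main Theorem 1: Unit Ray Class Fields}
\newtheorem*{main2}{Main Theorem 2: Arbitrary Abelian Extensions}
\theoremstyle{remark}
\newtheorem{note}{Note}[section]
\newtheorem{exam}{Example}[section]
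\newtheorem{case}{Case}
\numberwithin{equation}{section}

\title[Traces of Torsion Points]{Traces of Torsion Points as Primitive Generators of Ray Class Fields of Global Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R37, 11R58, 11G09}
\keywords{quantum Drinfeld module, Hayes module, ray class field, normal basis}

\begin{document}

\begin{abstract}
Demangos and Gendron generated the unit ray class fields of a real quadratic function field of odd characteristic by adjoining two groups of traces of quantum torsion points to a Hilbert class field. We show that one explicit trace generates the same field over $\F_q(T)$, in every characteristic. We then remove the restrictions on the modulus and on the ground field: every finite abelian extension of a global function field has a primitive generator, and a normal basis, given by explicit traces attached to one torsion point of a Hayes module.
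\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DG2}, Demangos and Gendron proved an analog of the Theorem of Weber-Fueter for real quadratic extensions $K$ of $k=\F_q(T)$. Write $K=k(f)$, where
\[ f^2={\tt a}f+{\tt b},\qquad {\tt a}\in A=\F_q[T]\text{ monic of degree }d\geq1,\quad {\tt b}\in\F_q^\times ,\]
and $f$ is the root of degree $d$ in $\F_q((T^{-1}))$. Let $\varphi$ generate $\Gal(K/k)$, and let $\infty_1,\infty_2$ be the pole and the zero of $f$. To the unit $f$ they attach the order $\OO_f=A[f]$ and a quantum Drinfeld module $\rho^\qt$, whose points are $d$-tuples. Suppose that $q$ is odd, that $N(f)=1$, and that $\gM\subset\OO_f$ is the contraction of a modulus of $\OO_K$ dividing $f-1$. Their theorem describes the narrow ray class field as
\begin{equation}\tag{$*$}\label{old}
K_\gM=H_{\OO_f}\big(\Tr(\rho^\qt[\gM]),\ \Tr(\rho^\qt[\gM])^\varphi\big).
\end{equation}
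Here $\Tr$ sums the entries of a tuple, and $H_{\OO_f}$ is the Hilbert class field of $\OO_f$, which is generated separately using the quantum modular invariant \cite{DG1}, \cite{DG4}. The first group of traces generates over $H_{\OO_f}$ the subfield $K_{\gM,1}$ which is narrow only at $\infty_1$. At the end of \S2 of \cite{DG2} it is remarked that the theory does not provide a single generator, as Hayes theory does.

The purpose of this paper is to show that a single generator exists, and that it makes both the Hilbert class field and the conjugation by $\varphi$ unnecessary. The ideals of $\OO_f$ containing $f-1$ are the $\gM=(f-1,M)$, with $M\in A$ a monic divisor of ${\tt a}+{\tt b}-1$. Let $e_0,\dots,e_{d-1}$ be the branches of the quantum exponential and $\xi_0,\dots,\xi_{d-1}$ their periods, normalized as in \S\ref{quadratic}, and put
\[ y_f=\sum_{i=0}^{d-1}e_i(\xi_i fT^{i+1}). \]

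\begin{main1}
Let $q$ be any prime power, let $\gM=(f-1,M)$, and let $t^\qt$ be any generator of $\rho^\qt[\gM]$.
\begin{enumerate}
\item If $M\neq1$ and $(q,M)\neq(2,T^2+T)$, then $K_{\gM,1}=\F_q\big(T,\ \Tr(t^\qt)\big)$.
\item If $N(f)=1$ and $(q,\deg M)\neq(2,1)$, then $K_\gM=\F_q\big(T,\ \Tr(t^\qt)+y_f\big)$.
\end{enumerate}
\end{main1}

When $q=2$ we have $N(f)=1$ and $K_\gM=K_{\gM,1}$, and at least one of the two statements applies. Thus no unit ray class field is left out. Neither exception at $q=2$ can be dropped (Example \ref{counter}). For $q>2$, statement (2) gives the closed formula
\[ K_\gM=\F_q\bigg(T,\ \sum_{i=0}^{d-1}e_i\Big(\xi_i f\Big(\frac{f-1}{M}+T^{i+1}\Big)\Big)\bigg). \]

The congruence $f\equiv1$ is needed here: if $f-1$ is prime to the modulus, all the traces vanish (Note \ref{sharp}). To reach an arbitrary modulus we change the torsion point. Let now $K$ be any global function field with constant field $\F_q$. Fix a place $\infty$ with residue field of order $Q$, a sign function at $\infty$, and a nonzero proper ideal $\gn$ of the ring $A_\infty$ of functions regular away from $\infty$. Let $K_\gn$ be the narrow ray class field of Hayes theory. In \S\ref{arbitrary} we define a torsion point $\theta_\gn\in K_\gn$ of a Hayes module over the order $\F_q+\gn$. It is the product of the points of an affine hyperplane in the $\gn$-torsion of an ordinary Hayes module.

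\begin{main2}
Let $K\subset L\subset K_\gn$, and let $(Q-1)/e$ be the ramification index of $\infty$ in $L$. Then
\[ L=K\big(\Tr_{K_\gn/L}(\theta_\gn^{\,e})\big). \]
Moreover, $\Tr_{K_\gn/L}\big(\theta_\gn^{\,Q-1}+\theta_\gn^{\,Q}+\dots+\theta_\gn^{\,2Q-3}\big)$ generates a normal basis of $L/F$ for every field $F$ with $K\subset F\subset L$.
\end{main2}

Every finite abelian extension $L/K$ occurs here, since one may take for $\infty$ any place that splits completely in $L$. For real quadratic $K$ we obtain a generator over $\F_q(T)$ of the narrow ray class field of any modulus in any order, with no condition on units or on $q$ (Corollary \ref{anymodulus}).

For imaginary quadratic number fields, the question whether one Weber value generates the ray class field over $K$ goes back to Hasse; see \cite{JKS26} for its solution by Sugawara and Morton, and for a second proof. For function fields, \cite{DG3} and \cite{DG4} generate the Hilbert class fields of $A_\infty$ and of its orders by a modular invariant, and generate ray class fields over these by torsion points. Normal bases were constructed by Jung, Koo and Shin \cite{JKS12} for ray class fields of imaginary quadratic fields, and by Hamahata \cite{Ham} for cyclotomic function fields. The idea of obtaining a normal basis from a conjugate of extremal absolute value is taken from \cite{JKS12}. The proof of \eqref{old} also compares absolute values, through a case analysis on one module. What is new here is the use of duality to locate the largest torsion points among all ideal classes at once. They lie on the module of the dualizing lattice, and their leading coefficient is a residue.

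In \S\S\ref{hayes}, \ref{dominant} we set up the torsion points and prove this fact. In \S\ref{traces} we determine the field generated by an arbitrary trace of such a point (Theorem \ref{tracetheo}). Main Theorem 2 is proved in \S\ref{arbitrary}, and Main Theorem 1 in \S\ref{quadratic} for $q>2$ and in \S\ref{two} for $q=2$. The proofs use class field theory and Hayes theory for $A_\infty$, and do not depend on \eqref{old}.

\section{Hayes Modules and Their Torsion Points}\label{hayes}

In this section we normalize simultaneously the exponentials of all lattices in $K$, so that the Galois action on torsion is given by one formula.

Let $K$, $\infty$, $A_\infty$ be as above. Let $\F_\infty$ be the constant field of the completion $K_\infty$, $Q=\#\F_\infty$, and let $\C_\infty$ be the completed algebraic closure of $K_\infty$. We write $\deg=-v_\infty$ on $\C_\infty$, so that a uniformizer of $K_\infty$ has degree $-1$. Fix a sign function $\sgn:K_\infty^\times\to\F_\infty^\times$, that is, a homomorphism which is the identity on $\F_\infty^\times$ and trivial on $1$-units. Denote its kernel by $K_\infty^+$, and put $K^+=K\cap K_\infty^+$.

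Let $\Ad$ be the ring of ad\`eles of $K$ away from $\infty$. The field $K$ is dense in $\Ad$, and we write $\hat X$ for the closure of $X\subset K$. Let $K^{\rm ab}_+\subset\C_\infty$ be the maximal abelian extension of $K$ on which the Artin symbols of $K_\infty^+$ act trivially. Class field theory gives an isomorphism
\[ \Ad^\times/K^+\longrightarrow\Gal(K^{\rm ab}_+/K),\qquad s\longmapsto\sigma_s:=\text{the \emph{inverse} of the Artin symbol of }s. \]

A {\bf\em lattice} is an $\F_q$-subspace $\Lambda\subset K$ lying between two nonzero fractional ideals of $A_\infty$. An {\bf\em order} is a subring $R\subset A_\infty$ which is a lattice. A {\bf\em coset} is a set $X=x+\Lambda$ with $x\in K$. Taking closures identifies lattices with compact open $\F_q$-subspaces of $\Ad$, so $\Ad^\times$ acts on lattices and on cosets by $sX:=K\cap s\hat X$. For a nonzero ideal $\gm$ of an order, put
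\[ U_\gm=\{u\in\Ad^\times:\ u,\,u^{-1}\in1+\hat\gm\}. \]
The {\bf\em narrow ray class field} $K_\gm$ is the fixed field of $U_\gm$ in $K^{\rm ab}_+$. Its Galois group over $K$ is $\Ad^\times/K^+U_\gm$.

A rank one Drinfeld module $\rho$ is a {\bf\em Hayes module} if, for some fixed $j$, the leading coefficient of each $\rho_a$, $a\neq0$, is $\sgn(a)^{q^j}$. We use two results of Hayes; see \cite[\S\S12--16]{Hay92} or \cite[Chapter 7]{Goss}.
\begin{itemize}
\item[(H1)] There is $\xi\in\C_\infty^\times$ such that $\xi A_\infty$ is the period lattice of a Hayes $A_\infty$-module.
\item[(H2)] Let $\rho$ be a Hayes $A_\infty$-module and $\gm\subsetneq A_\infty$ a nonzero ideal. The points of $\rho[\gm]$ are integral over $A_\infty$ and lie in $K_\gm$. If $\gb\subset A_\infty$ is an ideal prime to $\gm$, its Artin symbol acts on $\rho[\gm]$ by the polynomial $\rho_\gb(z)=\prod_{t\in\rho[\gb]}(z-t)$.
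\end{itemize}

For a lattice $\Lambda$ let $e_\Lambda(z)=z\prod_{0\neq\lambda\in\Lambda}(1-z/\lambda)$, an entire $\F_q$-linear function.

\begin{prop}\label{normal}
There are constants $\xi_\Lambda\in\C_\infty^\times$, and Galois twists $\sgn_\Lambda=\sgn^{q^{j(\Lambda)}}$, such that the functions $E_\Lambda=\xi_\Lambda e_\Lambda$ satisfy
\begin{align}
E_\Lambda(z)&=\prod_{y\in\Lambda/\Lambda'}E_{\Lambda'}(z+y)&&(\Lambda'\subset\Lambda),\label{dist}\\
E_{\alpha\Lambda}(\alpha z)&=\sgn_\Lambda(\alpha)E_\Lambda(z)&&(\alpha\in K^\times).\label{homog}
\end{align}
\end{prop}

\begin{proof}
Call a family $(\xi_\Lambda)$ coherent if \eqref{dist} holds. The two sides of \eqref{dist} have the same divisor, so the condition reads $\xi_\Lambda=C\,\xi_{\Lambda'}^{[\Lambda:\Lambda']}$ for a constant $C=C(\Lambda,\Lambda')\neq0$. The index is a power of $q$ and $\C_\infty$ is perfect, so each of $\xi_\Lambda,\xi_{\Lambda'}$ determines the other. These relations are transitive, and any two lattices contain a third. Hence there is exactly one coherent family with a given value at $A_\infty$, and any two coherent families differ by a factor $c^{[\Lambda:A_\infty]}$ with $c\in\C_\infty^\times$. Here $[\Lambda:A_\infty]\in q^\Z$ is the generalized index.

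Take $\xi_{A_\infty}=\xi$ as in (H1). Let $\rho$ be the corresponding Hayes module and $\mu$ the twist of $\sgn$ giving its leading coefficients. For $0\neq\alpha\in A_\infty$, the functions $E_{\alpha\Lambda}(\alpha z)$ also form a coherent family. Its member at $\Lambda=\alpha^{-1}A_\infty$ is
\[ E_{A_\infty}(\alpha z)=\rho_\alpha(E_{A_\infty}(z))=\mu(\alpha)\prod_{y\in\alpha^{-1}A_\infty/A_\infty}E_{A_\infty}(z+y)=\mu(\alpha)E_{\alpha^{-1}A_\infty}(z). \]
Since $[\alpha^{-1}A_\infty:A_\infty]$ is a power of $Q$, the constant $c$ comparing the two families is $\mu(\alpha)$. This proves \eqref{homog} for such $\alpha$, with $\sgn_\Lambda=\mu^{[\Lambda:A_\infty]}$. As $\sgn_{\alpha\Lambda}=\sgn_\Lambda$, the formula extends to quotients.
\end{proof}

For a coset $X=x+\Lambda$ define
\[ t(X):=E_\Lambda(x). \]
It vanishes if and only if $0\in X$. If $\Lambda$ is a module over an order $R$, then \eqref{dist} and \eqref{homog} give, for $0\neq r\in R$,
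\[ E_\Lambda(rz)=\rho^\Lambda_r(E_\Lambda(z)),\qquad \rho_r^\Lambda(z):=\sgn_\Lambda(r)\prod_{y\in r^{-1}\Lambda/\Lambda}(z+E_\Lambda(y)). \]
So $\xi_\Lambda\Lambda$ is the period lattice of a Hayes $R$-module $\rho^\Lambda$, whose torsion points are the $t(x+\Lambda)$. We do not require $\Lambda$ to be invertible. The Hayes property determines $\xi_\Lambda$ up to $\F_\infty^\times$. Indeed, replacing $\xi_\Lambda$ by $c\,\xi_\Lambda$ multiplies the leading coefficient of $\rho_r^\Lambda$ by $c^{1-Q^{\deg r}}$, and $R\cap K^+$ has elements of every large degree.

\begin{prop}\label{recip}
For every coset $X$, the element $t(X)$ is integral over $A_\infty$ and lies in $K^{\rm ab}_+$. For $s\in\Ad^\times$ we have $t(X)^{\sigma_s}=t(sX)$.
\end{prop}

\begin{proof}
By \eqref{dist} we may assume that $X=x+\ga$ with $\ga$ a fractional ideal. Choose a nonzero ideal $\gm\subsetneq A_\infty$ with $\gm x\subset\ga$. Then $t(X)\in\rho^\ga[\gm]$, and the first assertion follows from (H2). By \eqref{homog}, neither side of the formula changes when $s$ is multiplied by an element of $K^+$. By approximation we may therefore assume that $s^{-1}\in1+\hat\gm$. Then $\sigma_s$ acts on $K_\gm$ as the Artin symbol of the integral ideal $\gb=s^{-1}A_\infty$. Also $sX=x+\gb^{-1}\ga$, because $sx-x=s(1-s^{-1})x\in s\hat\ga$. By (H2) and \eqref{dist},
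\[ t(X)^{\sigma_s}=\prod_{y\in\gb^{-1}\ga/\ga}\big(E_\ga(x)-E_\ga(y)\big)=E_{\gb^{-1}\ga}(x)=t(sX).\qedhere \]
\end{proof}

\section{The Dominant Torsion Points}\label{dominant}

In this section we compute the degree of $t(X)$ and find where it is largest.

Put $\BB_n=\{z\in K_\infty:\deg z\leq n\}$. Fix a differential $\omega$ of $K$ with a simple pole at $\infty$, and let
\[ \res:K_\infty\to\F_q,\qquad \res(z)=\Tr_{\F_\infty/\F_q}{\rm Res}_\infty(z\omega). \]
We recall the standard consequences of duality on the curve. The pairing $\res(yz)$ identifies $K_\infty$ with its dual, and $\BB_n^\perp=\BB_{-n-1}$. The annihilator of a fractional ideal is a fractional ideal. Hence the annihilator $\Lambda^\perp$ of a lattice is a lattice, and $\Lambda^{\perp\perp}=\Lambda$. By the residue theorem, $\res|_K$ is minus the sum of the residues at the other places. It therefore extends to a locally constant function on $\Ad$, again denoted $\res$, and
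\[ (s\Lambda)^\perp=s^{-1}\Lambda^\perp\qquad(s\in\Ad^\times). \]

For a coset $X$ let $N_X(n)=\#(X\cap\BB_n)$. Let $V_\Lambda^{-1}$ be the volume of $K_\infty/\Lambda$ for the Haar measure giving $\BB_0$ volume $1$. The finite group $K_\infty/(\Lambda+\BB_n)$ is dual to $\Lambda^\perp\cap\BB_{-n-1}$, which gives the Riemann-Roch formula
\begin{equation}\label{RR}
N_\Lambda(n)=V_\Lambda Q^n\,N_{\Lambda^\perp}(-n-1).
\end{equation}
Suppose that $X=x+\Lambda$ does not contain $0$, and let $n_X$ be the least degree of its elements. By \eqref{RR},
\[ Z_X(u):=\sum_nN_X(n)u^n=\sum_{n\geq n_X}N_\Lambda(n)u^n \]
is a rational function which is regular at $u=1$. For fractional ideals, the first equality below is a form of the known relation between valuations of torsion points and partial zeta functions \cite{Hay85}, \cite{Gek}. We include a proof for lattices.

\begin{prop}\label{degree}
If $X$ is a coset of $\Lambda$ and $0\notin X$, then
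\[ \deg t(X)=-Z_X(1)=\frac{V_\Lambda Q^{n_X}}{Q-1}-\sum_{n\geq n_X}V_\Lambda Q^n\big(N_{\Lambda^\perp}(-n-1)-1\big). \]
\end{prop}

\begin{proof}
The second equality follows from \eqref{RR}. For the first, choose $x\in X$ of degree $n_X$. If $\lambda\in\Lambda$ and $\deg\lambda\geq n_X$, then $\deg(\lambda-x)=\deg\lambda$ by minimality. So only the $\lambda$ of smaller degree contribute to $\deg e_\Lambda(x)$, and
\[ \deg t(X)=\deg\xi_\Lambda+n_X+\sum_{n<n_X}(N_\Lambda(n)-1). \]
This expression and the one for $-Z_X(1)$ both increase by $N_\Lambda(n)$ when $n_X$ passes from $n$ to $n+1$. Hence $c(\Lambda)=\deg t(X)+Z_X(1)$ depends only on $\Lambda$. Both of its terms are additive when $X$ is partitioned into cosets of a sublattice, by \eqref{dist}, and both are unchanged when $X$ is multiplied by $\alpha\in K^\times$, by \eqref{homog}. Thus $c(\Lambda)=[\Lambda:\Lambda']\,c(\Lambda')$ and $c(\alpha\Lambda)=c(\Lambda)$. Taking $\Lambda=A_\infty$ and $\Lambda'=\alpha A_\infty\neq\Lambda$ gives $c(A_\infty)=0$, and then $c$ vanishes identically.
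\end{proof}

Now fix an order $R$. Its {\bf\em dualizing lattice} is the $R$-module $\Omega=R^\perp$, and we put
\[ \kappa=\frac{V_\Omega}{Q-1}>0. \]
For $s\in\hat R\cap\Ad^\times$ we have $[\Omega:s\Omega]=[R:sR]$. This index is a power of $q$, equal to $1$ exactly when $s\in\hat R^\times$.

\begin{prop}\label{key}
Let $X=x+\Omega$ with $x\notin\Omega$, and let $s\in\Ad^\times$.
\begin{enumerate}
\item There is $\alpha\in K^\times$ such that $\alpha s\in\hat R$, $\res(\alpha sx)\neq0$ and
\[ \deg t(sX)\leq\kappa/[R:\alpha sR]. \]
\item If $s\in\hat R$, $\res(sx)\neq0$ and $s^{-1}R\cap\BB_{-1}=0$, then $\deg t(sX)=\kappa/[R:sR]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $y\in sX$ have the least degree $n$. Then $y$ does not lie in the open subgroup $s\Omega+\BB_{n-1}$ of $K_\infty$, whose annihilator is $s^{-1}R\cap\BB_{-n}$. So there is $\alpha\in s^{-1}R\cap\BB_{-n}$ with $\res(\alpha y)\neq0$. We have $\alpha s\in\hat R$. Since $\res$ vanishes on $\hat\Omega\supset\alpha s\hat\Omega$, we also have $\res(\alpha sx)=\res(\alpha y)\neq0$. The coset $\alpha sX$ contains $\alpha y$, which has degree $\leq0$. By \eqref{homog} and Proposition \ref{degree},
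\[ \deg t(sX)=\deg t(\alpha sX)\leq\frac{V_{\alpha s\Omega}}{Q-1}=\frac{\kappa}{[R:\alpha sR]}. \]

(2) The function $\res$ is constant and nonzero on $sX$, and it vanishes on $\BB_{-1}$. So $n_{sX}\geq0$. The last hypothesis says that $s\Omega+\BB_0=K_\infty$, so $n_{sX}=0$. It also makes every term of the sum in Proposition \ref{degree} vanish.
\end{proof}

Choose $x_*\in K$ with $\res(x_*)=1$, and put $t_*=t(x_*+\Omega)$.

\begin{coro}\label{lead}
We have $\deg t_*=\kappa$, and for every $x\in K$,
\begin{align*}
\deg\big(t(x+\Omega)-\res(x)\,t_*\big)&\leq\kappa/q,\\
\deg\,t(x+\Omega)^{\sigma_s}&\leq\kappa/q\qquad\text{if }s\notin K^\times\hat R^\times.
\end{align*}
\end{coro}

\begin{proof}
Since $R\cap\BB_{-1}=0$, Proposition \ref{key}(2) with $s=1$ gives $\deg t_*=\kappa$. The last inequality follows from Propositions \ref{recip} and \ref{key}(1). By linearity of $E_\Omega$, it suffices to prove the other inequality when $\res(x)=0$ and $x\notin\Omega$. Apply Proposition \ref{key}(1) with $s=1$. The resulting $\alpha\in R$ has $\res(\alpha x)\neq0$, so it is not constant, and $[R:\alpha R]\geq q$.
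\end{proof}

\section{Generation of Ray Class Fields I: Traces of Torsion Points}\label{traces}

In this section we determine the field generated by a trace of a torsion point of $\rho^\Omega$. Fix $x\in K\setminus\Omega$ and put
\[ t=t(x+\Omega),\qquad \gm=\{r\in R:rx\in\Omega\},\qquad \overline R=R/\gm,\qquad \ell(r)=\res(rx). \]
Thus $\gm$ is the annihilator of $t$, and $t\in K_\gm$ by Proposition \ref{recip}. Since $\Omega=R^\perp$, the linear form $\ell$ on $\overline R$ is nondegenerate: its kernel contains no nonzero ideal. We extend $\ell$ linearly to a nondegenerate form on $\mathcal R=\F_\infty\otimes_{\F_q}\overline R$. For $\beta=\sum c_i\otimes r_i\in\mathcal R$ we write
\[ t_\beta=\sum c_i\,t(r_ix+\Omega). \]

The Hilbert class field $H_R$ is the fixed field of $K^\times\hat R^\times$. It contains $\F_\infty$, since the constant extension $K\F_\infty$ is unramified and split at $\infty$. Put
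\[ \Gamma=\Gal(K_\gm/K),\qquad W=\Gal(K_\gm/H_R)=K^\times\hat R^\times/K^+U_\gm. \]
For $\alpha\in K^\times$ and $u\in\hat R^\times$, send $\alpha u$ to $\sgn_\Omega(\alpha)\otimes(u\bmod\hat\gm)\in\mathcal R^\times$. This is a well defined homomorphism because $K^\times\cap\hat R^\times=\F_q^\times$, and its kernel is $K^+U_\gm$. So we may regard $W$ as a subgroup of $\mathcal R^\times$, namely $\F_\infty^\times\cdot\overline R^\times$. By \eqref{homog} and Proposition \ref{recip},
\begin{equation}\label{Waction}
(t_\beta)^w=t_{w\beta}\qquad(w\in W,\ \beta\in\mathcal R).
\end{equation}

Let $L$ be any field between $K$ and $K_\gm$, and put
\[ D=\Gal(K_\gm/L),\qquad y=\Tr_{K_\gm/L}(t),\qquad \beta=\sum_{w\in D\cap W}w\ \in\mathcal R. \]
By \eqref{Waction},
\begin{equation}\label{ysum}
y=\sum_{\sigma\in D/(D\cap W)}(t_\beta)^\sigma .
\end{equation}

\begin{lemm}\label{stab}
Suppose that $\ell(w_1\beta)\neq0$ for some $w_1\in W$. Then $y$ has a conjugate of degree $\kappa$. Every element of $\Gamma$ fixing $y$ lies in $Dw_0$ for some $w_0\in W$ satisfying
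\[ \ell\big(w(w_0-1)\beta\big)=0\quad\text{for all }w\in W. \]
\end{lemm}

\begin{proof}
For $c\in\F_\infty$ write $z\approx c$ if $\deg(z-ct_*)<\kappa$; such a $c$ is unique if it exists. Let $\beta'\in\mathcal R$. Corollary \ref{lead} gives $t_{\beta'}\approx\ell(\beta')$, and $(t_{\beta'})^\sigma\approx0$ for $\sigma\notin W$. As $\Gamma$ is abelian, \eqref{Waction} and \eqref{ysum} give
\[ y^w\approx\ell(w\beta)\quad(w\in W),\qquad\qquad y^\tau\approx0\quad(\tau\notin DW). \]
In particular $\deg y^{w_1}=\kappa$. If $\tau$ fixes $y$, then $y^{w_1\tau}=y^{w_1}$ also has degree $\kappa$, so $\tau\in Dw_0$ for some $w_0\in W$. Then $w_0$ fixes $y$. Hence $y^{ww_0}=y^w$, and so $\ell(ww_0\beta)=\ell(w\beta)$, for all $w\in W$.
\end{proof}

\begin{lemm}\label{units}
Let $I$ be the intersection of the maximal ideals of $\overline R$ with residue field $\F_2$, with $I=\overline R$ if there are none. The span of $\overline R^\times$ contains $I$. It is all of $\overline R$ if there is at most one such maximal ideal.
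\end{lemm}

\begin{proof}
Write $\overline R$ as a product of local rings, and let $z\in I$. In each factor we can choose a unit $u$ such that $z+u$ is a unit. If the residue field is $\F_2$, take $u=1$; otherwise the residue field has an element other than $0$ and $-z$. So $z$ is a difference of two units. In the last assertion, $\overline R$ is spanned by $I$ and $1$.
\end{proof}

\begin{theo}\label{tracetheo}
Assume that $\F_2\times\F_2$ is not a quotient of the ring $\overline R$, as is always the case for $q>2$. If $\beta=0$ then $y=0$. If $\beta\neq0$, then $y$ is nonconstant and
\[ \Gal\big(K_\gm/K(y)\big)=D\cdot\{w\in W:\ w\beta=\beta\}. \]
In particular, $L=K(\Tr_{K_\gm/L}(t))$ whenever $D\cap W=1$.
\end{theo}

\begin{proof}
By \eqref{Waction} and \eqref{ysum}, $y=0$ if $\beta=0$, and the group on the right always fixes $y$. By Lemma \ref{units}, $W$ spans $\mathcal R$ over $\F_\infty$. As $\ell$ is nondegenerate, $\ell(W\beta')=0$ implies $\beta'=0$. Applying this to $\beta'=\beta$ verifies the hypothesis of Lemma \ref{stab}. Applying it to $\beta'=(w_0-1)\beta$ gives the reverse inclusion. If $D\cap W=1$, then $\beta=1$.
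\end{proof}

\begin{note}\label{genus}
Suppose that an $R$-lattice $\Lambda$ satisfies $s\Lambda=\Omega$ for some $s\in\Ad^\times$. Then $\sigma_s$ carries the torsion points of $\rho^\Lambda$ to those of $\rho^\Omega$ and preserves annihilators. Conjugate elements of an abelian extension generate the same field, so Theorem \ref{tracetheo} applies to $\rho^\Lambda$ as well. For $R=A_\infty$ this covers every fractional ideal.
\end{note}

\section{Generation of Ray Class Fields II: Arbitrary Modulus}\label{arbitrary}

The obstruction in Theorem \ref{tracetheo} is the group $D\cap W$. We now choose the order so that $W$ is as small as possible, without changing the ray class field.

Let $\gn$ be a nonzero proper ideal of some order $R'$. Put $R=\F_q+\gn$, and define
\[ X_\gn=\{y\in\gn^\perp:\ \res(y)=1\},\qquad \theta=\theta_\gn=t(X_\gn). \]
The set $X_\gn$ is a coset of $\Omega=R^\perp=\{y\in\gn^\perp:\res(y)=0\}$, and the annihilator of $\theta$ in $R$ is $\gn$. By \eqref{dist},
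\[ \theta_\gn=\prod_{y\in X_\gn/\Omega'}E_{\Omega'}(y),\qquad \Omega'=(R')^\perp, \]
which is the product of the points of an affine hyperplane in $\rho^{\Omega'}[\gn]\cong\gn^\perp/\Omega'$.

The field $K_\gn$ depends only on the set $\gn$. In the notation of \S\ref{traces} we now have $\overline R=\F_q$ and $W=\F_\infty^\times$. Since $\hat R^\times=\F_q^\times U_\gn$, the group $W$ is the image of $K^\times\subset\Ad^\times$ in $\Gamma$. This is also the image of $\F_\infty^\times\subset K_\infty^\times$, that is, the inertia group of $\infty$. By \eqref{Waction} and Corollary \ref{lead},
\begin{equation}\label{theta}
\deg\theta=\kappa,\qquad \theta^w=w\theta\ \ (w\in W),\qquad \deg\theta^\sigma\leq\kappa/q\ \ (\sigma\notin W).
\end{equation}
Main Theorem 2 is the case $R'=A_\infty$ of the next result.

\begin{theo}\label{alltheo}
Let $K\subset L\subset K_\gn$, and let $(Q-1)/e$ be the ramification index of $\infty$ in $L$.
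\begin{enumerate}
\item The element $y=\Tr_{K_\gn/L}(\theta^e)$ is nonconstant, and $L=K(y)$.
\item Let $\eta=\sum_{j=Q-1}^{2Q-3}\theta^j$. For every field $F$ with $K\subset F\subset L$, the conjugates of $\Tr_{K_\gn/L}(\eta)$ over $F$ form a basis of $L/F$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $D=\Gal(K_\gn/L)$. Then $D\cap W$ is the subgroup of order $e$ in $\F_\infty^\times$, and $e$ is nonzero in $\F_q$. By \eqref{theta},
\[ \deg(y^w-e\,w^e\theta^e)\leq e\kappa/q\quad(w\in W),\qquad \deg y^\tau\leq e\kappa/q\quad(\tau\notin DW). \]
So $\deg y=e\kappa$, and an element fixing $y$ lies in $Dw$ for some $w\in W$ with $w^e=1$. Such a $w$ belongs to $D$.

(2) Let $G=\Gal(K_\gn/F)$. It suffices to show that the $\eta^\sigma$, $\sigma\in G$, are independent over $F$, since the conjugates of the trace are sums over disjoint subsets of this family. This holds if the matrix $(\eta^{\sigma\tau})_{\sigma,\tau\in G}$ is nonsingular, that is, if
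\[ \Theta=\sum_{\sigma\in G}\eta^\sigma[\sigma^{-1}] \]
is a unit of the group algebra $\C_\infty[G]$. Define the degree of an element of $\C_\infty[G]$ to be the largest degree of its coefficients.

Let $\Theta_0$ be the part of $\Theta$ supported on $G_0=G\cap W$, a cyclic group of order $m$ dividing $Q-1$. The character $w\mapsto w^i$ of $G_0$ takes $\Theta_0$ to
\[ m\sum_{\substack{Q-1\leq j\leq2Q-3\\ j\equiv i\bmod m}}\theta^j. \]
This sum is not empty and its terms have distinct degrees, so it has degree at least $(Q-1)\kappa$. The idempotents of these characters have coefficients in $\F_\infty$. Hence $\Theta_0$ is a unit and $\deg\Theta_0^{-1}\leq-(Q-1)\kappa$. On the other hand, \eqref{theta} gives
\[ \deg(\Theta-\Theta_0)\leq(2Q-3)\kappa/q<(Q-1)\kappa. \]
So $\Theta_0^{-1}\Theta-1$ has negative degree, and a geometric series inverts $\Theta$.
\end{proof}

\begin{note}
Let $S$ be any nonempty finite set of places. Every wide or narrow ray class field of an order in the ring of $S$-integers lies in $K^{\rm ab}_+$ for any $\infty\in S$, with the sign function used to define narrowness there. It therefore lies in some $K_\gn$, and Theorem \ref{alltheo} applies. The exponent $e$ plays the role of the power of $\wp$ in the Weber function. It cannot be omitted, since $\Tr_{K_\gn/L}(\theta)=0$ when $e>1$.
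\end{note}

\section{Generation of Ray Class Fields III: Real Quadratic Fields}\label{quadratic}

We return to $K=k(f)\subset\F_q((T^{-1}))$ and take $\infty=\infty_1$. Thus $Q=q$, $\deg$ is the degree in $T$, and $\sgn$ is the leading coefficient. The valuation and the sign at $\infty_2$ are $-\deg y^\varphi$ and $\sgn(y^\varphi)$. We have $f^\varphi=N(f)/f$ with $N(f)=-{\tt b}$. Let $\varpi\in\Ad^\times$ be the id\`ele with component $T^{-1}$ at $\infty_2$ and $1$ elsewhere.

Let $\OO\supset A$ be an order of $\OO_K$, let $\gM\subset\OO$ be a nonzero ideal, and let $U_\gM$ be the group of units $\equiv1\bmod\gM$ in the profinite completion of $\OO$. The fields $K_\gM$ and $K_{\gM,1}$ are the class fields of
\[ K^\times\cdot K_{\infty_1}^+\cdot K_{\infty_2}^+\cdot U_\gM\qquad\text{and}\qquad K^\times\cdot K_{\infty_1}^+\cdot K_{\infty_2}^\times\cdot U_\gM. \]
Define ideals of the order $\OO\cap A_\infty$ by
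\[ \gm=\gM\cap A_\infty,\qquad \gn=\{y\in\gm:\ y\text{ vanishes at }\infty_2\}. \]
Their residue rings are $\OO/\gM$ and $\OO/\gM\times\F_q$. Comparing norm groups, we see that
\begin{equation}\label{fixed}
K_{\gM,1}\text{ and }K_\gM\text{ are the fixed fields of }\sigma_\varpi\text{ in }K_\gm\text{ and }K_\gn\text{ respectively.}
\end{equation}

\begin{lemm}\label{descent}
If $y\in K^{\rm ab}_+$ is nonconstant and integral over $A_\infty$, then $K(y)=\F_q(T,y)$.
\end{lemm}

\begin{proof}
Otherwise some automorphism of the separable closure of $k$ fixes $k(y)$ and induces $\varphi$ on $K$. Then $y$ is integral over both $A_\infty$ and $A_\infty^\varphi$. Its minimal polynomial over $K$ has coefficients in $A_\infty\cap A_\infty^\varphi=\F_q$, a contradiction.
\end{proof}

We first treat an arbitrary modulus. The units $\epsilon\equiv1\bmod\gM$ of $\OO$ with $\sgn(\epsilon^\varphi)=1$ form an infinite cyclic group. Let $n$ be the degree of its generator of positive degree, and let $e$ be the order of the sign of that generator.

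\begin{coro}\label{anymodulus}
For every $q$, every order $\OO$ and every nonzero ideal $\gM\subset\OO$,
\[ K_\gM=\F_q\Big(T,\ \sum_{i=0}^{n-1}t(\varpi^iX_\gn)^e\Big). \]
\end{coro}

\begin{proof}
We have $\varpi^j\in\epsilon U_\gn$ with $\epsilon\in K^\times$ if and only if $\epsilon$ is one of the units above and has degree $j$. So, with $D=\langle\sigma_\varpi\rangle$ and $W$ as in \S\ref{arbitrary}, the group $D\cap W$ is generated by $\sigma_\varpi^n$ and has order $e$. The trace of $\theta_\gn^e$ is therefore $e$ times the displayed sum. Now apply \eqref{fixed}, Theorem \ref{alltheo}(1) and Lemma \ref{descent}.
\end{proof}

From now on $\OO=\OO_f$ and $R=\OO_f\cap A_\infty$. The relation ${\tt a}=f-{\tt b}f^{-1}$ shows that the elements $f^nT^i$, with $n\in\Z$ and $0\leq i<d$, span $\OO_f$ over $\F_q$. Their degrees $nd+i$ are distinct, and so are the degrees $i-nd$ of their conjugates. It follows that $R$ is the order $A_f=\F_q[f,fT,\dots,fT^{d-1}]$ of \cite{DG2}, and that for $0\leq i<d$,
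\[ \ga_i:=(f,fT,\dots,fT^i)=\{y\in\OO_f:\ \deg y^\varphi\leq i-d\}=\varpi^{-i}\ga_0. \]
The ideal $\gp=\ga_{d-1}$ is the prime of $R$ at $\infty_2$. The ring $\hat R$ is the product of the profinite completion $\mathbb O_f$ of $\OO_f$ and the valuation ring at $\infty_2$.

\begin{lemm}\label{order}
\begin{enumerate}
\item If $0\neq y\in\OO_f$ and $\deg N(y)<d$, then $y=Pf^n$ with $P\in A$ and $n\in\Z$. In particular $\OO_f^\times=\F_q^\times f^\Z$.
\item $\Omega=s\ga_0$ for some $s\in\Ad^\times$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) After multiplying by a power of $f$ we have $0\leq\deg y<d$, and then $\deg y^\varphi<d$. Write $y=y_0+y_1f$ with $y_0,y_1\in A$. Then $y_1(f-f^\varphi)=y-y^\varphi$ has degree less than $d$, so $y_1=0$.

(2) Changing the differential multiplies $R^\perp$ by an element of $K^\times$, so we may compute with $\omega_0=dT/(f-f^\varphi)$. We have $\Tr_{K/k}\big((y_0+y_1f)/(f-f^\varphi)\big)=y_1$. So, above a prime $P$ of $A$, the residues of $(y_0+y_1f)\omega_0$ add up to the residue of $y_1\,dT$ at $P$. It follows that $\mathbb O_f$ is its own annihilator at the finite places. At $\infty_2$, the annihilator of the valuation ring is a power of the maximal ideal. Hence the annihilator of $\hat R$ is $\varpi^j\hat R$ for some $j$, and $\ga_0=fR$.
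\end{proof}

We can now match our notation with that of \cite{DG2}. The components of $\rho^\qt$ are the Hayes modules $\rho^{\ga_i}$. The branch $e_i$ of the quantum exponential is the exponential of the lattice $\xi_i\ga_i$, where the period $\xi_i$ is defined up to $\F_q^\times$. We take $\xi_i=\xi_{\ga_i}$, so that $e_i(\xi_iz)=E_{\ga_i}(z)$. The quantum point with first entry $E_{\ga_0}(x)$ consists of the images of that entry under the monic isogenies with kernels $E_{\ga_0}(\ga_i)$. By \eqref{dist} it is
\[ t^\qt=\big(E_{\ga_0}(x),\dots,E_{\ga_{d-1}}(x)\big). \]
For $\gM=(f-1,M)$, the module $\rho^\qt[\gM]$ consists of the points with $\gm x\subset\ga_0$. By Lemma \ref{order}(2) it is isomorphic to $\gm^\perp/\Omega$, which has the same cardinality as $R/\gm\cong A/(M)$. Put
\[ x_M=\frac{f(f+{\tt b})}{M}=\frac{f^2P}{f-1},\qquad P=\frac{{\tt a}+{\tt b}-1}{M}. \]
Since $\OO_f/(f-1)=A/(MP)$ and $\deg x_M^\varphi\leq-d$, the annihilator of $x_M$ modulo $\ga_0$ is $\gm$. So $\rho^\qt[\gM]$ is cyclic, and its generators are the points for which $x$ has annihilator exactly $\gm$.

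\begin{proof}[Proof of Main Theorem 1 for $q>2$]
Let $t^\qt$ correspond to $x$, with annihilator $\gm$. Since $\gm$ is prime to $\gp$, the component of $x$ at $\infty_2$ lies in that of $\hat\ga_0$. The element $fT$ has annihilator $\gp$ modulo $\ga_0$, so $x+fT$ has annihilator $\gn=\gm\gp$. Comparing components at each place gives
\[ \varpi^{-i}(x+\ga_0)=x+\ga_i,\qquad \varpi^{-i}(x+fT+\ga_0)=x+fT^{i+1}+\ga_i. \]
In statement (1) put $t=t(x+\ga_0)$ and work in $K_\gm$. In statement (2) put $t=t(x+fT+\ga_0)$ and work in $K_\gn$. In both cases $t\neq0$, and by Proposition \ref{recip} the proposed generator is
\[ y=\sum_{i=0}^{d-1}t^{\,\sigma_\varpi^{-i}}. \]

Let $D=\langle\sigma_\varpi\rangle$. If $\varpi^j=\alpha u$ with $\alpha\in K^\times$ and $u\in\hat R^\times$, then $\alpha$ is a unit of $\OO_f$ of degree $j$, so $d\mid j$ by Lemma \ref{order}(1). Conversely $\varpi^d=fu$, where $\sgn(f)=1$ and $u\in\hat R^\times$ satisfies
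\begin{equation}\label{period}
u\equiv f^{-1}\bmod\hat\gm,\qquad u\equiv N(f)^{-1}\bmod\hat\gp.
\end{equation}
Under the hypotheses of either statement, $\sigma_\varpi^d$ is therefore trivial. So $\#D=d$, $D\cap W=1$, and $y$ is the trace of $t$ to the fixed field of $D$. By Lemma \ref{order}(2) and Note \ref{genus}, we may replace $t$ by a conjugate which is a torsion point of $\rho^\Omega$.

Up to this point $q$ was arbitrary. For $q>2$, the result now follows from \eqref{fixed}, Theorem \ref{tracetheo} and Lemma \ref{descent}.
\end{proof}

\begin{note}\label{sharp}
Both conditions on $f$ are needed for plain traces. Let $\gM\subset\OO_f$ be arbitrary and $t\in\rho^{\ga_0}[\gm]$. By \eqref{period}, the group $D\cap W$ is generated by $f$, so the sum $\beta$ of its elements satisfies $(f-1)\beta=0$. By \eqref{ysum}, $\Tr_{K_\gm/K_{\gM,1}}(t)$ is a sum of conjugates of a point killed by $\gm$ and by $f-1$. It lies in $K_{\gM+(f-1),1}$, and it vanishes if $f-1$ is prime to $\gM$. Likewise, if $N(f)\neq1$ and we work in $K_\gn$, then $\beta\equiv0\bmod\gp$, and the trace lies in $K_{\gM,1}$.
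\end{note}

\section{Generation of Ray Class Fields IV: The Case $q=2$}\label{two}

We keep the notation of \S\ref{quadratic}, with $q=2$. Then ${\tt b}=1$, $N(f+1)={\tt a}$, and $M$ divides ${\tt a}$. Since $K_\infty^+=K_\infty^\times$, every $t(X)$ lies in $K_\infty=\F_2((T^{-1}))$. The units of $\overline R$ need no longer span it, and the following lemma makes up for this.

\begin{lemm}\label{nonzero}
If $M=T^2+T$ and $t^\qt$ generates $\rho^\qt[\gM]$, then $\Tr(t^\qt)\neq0$.
\end{lemm}

\begin{proof}
Here $R/\gm\cong\F_2\times\F_2$, so the generator is unique and corresponds to $x_M$.

\begin{case}
$d$ is even.
\end{case}

By \eqref{homog}, the entries of $t^\qt$ are $t_j=t(X_j)$, where
\[ X_j=P+\frac{P}{f+1}+\Lambda_j,\qquad \Lambda_j=f^{-1}\ga_j,\qquad \deg P=d-2. \]
The lattice $\Lambda_j$ has a basis consisting of $1,T,\dots,T^j$ and one element of each degree $\geq d$. So $n_{X_j}=d-2$ for $j\leq d-3$, and $n_{X_j}=-2$ for $j\geq d-2$. The terms with $n\geq d$ contribute $2^{j+2}/(1-2)=-2^{j+2}$ to $Z_{X_j}(1)$. Hence
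\[ Z_{X_j}(1)=\begin{cases}
2\cdot2^{j+1}-2^{j+2}=0,&j\leq d-3,\\
2+(2+\dots+2^{d-1})+2^{d-1}-2^d=2^{d-1},&j=d-2,\\
2+(2+\dots+2^d)-2^{d+1}=0,&j=d-1.
\end{cases} \]
By Proposition \ref{degree}, $d-1$ of the $t_j$ have degree $0$ and the remaining one has negative degree. Since $d-1$ is odd and the residue field is $\F_2$, their sum has degree $0$.

\begin{case}
$d$ is odd.
\end{case}

Write ${\tt a}$ as a power of $T$ times a polynomial prime to $T$. Let ${\tt a}_1$ be the factor of smaller degree $m$, so that $2m<d$. It is divisible by exactly one of $T$ and $T+1$. Let $s\in\hat R$ be the id\`ele equal to $f+1$ at the places above the primes dividing ${\tt a}_1$, and equal to $1$ elsewhere. Then $[R:sR]=2^m$. At the finite places, both ${\tt a}_1/s$ and $(f+1)/s$ lie in $\mathbb O_f$.

We claim that if $\alpha\in K^\times$, and if $s'=\alpha\varpi^js$ lies in $\hat R$ with $[R:s'R]\leq2^m$, then $\alpha=f^n$ and $j=-nd$ for some $n$. Indeed, $\alpha{\tt a}_1$ and $\alpha(f+1)$ lie in $\OO_f$, and
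\[ [R:s'R]=2^{\deg N(\alpha)+m+v},\qquad v=v_{\infty_2}(s')\geq0. \]
So $\deg N(\alpha)\leq0$, and $\deg N(\alpha{\tt a}_1)\leq2m<d$. By Lemma \ref{order}(1), $\alpha=f^nP_1/{\tt a}_1$ with $P_1\in A$. As $\alpha(f+1)\in\OO_f$, the polynomial ${\tt a}_1$ divides $P_1$. Then $\deg N(\alpha)\leq0$ forces $\alpha=f^n$, and so $v=0$. This proves the claim.

By Lemma \ref{order}(2), $t_0$ is conjugate to $t(X)$ for a coset $X=x+\Omega$ with annihilator $\gm$. Hence $\Tr(t^\qt)$ is conjugate to $\sum_{j=0}^{d-1}t(\varpi^jsX)$. The only nondegenerate form on $\F_2\times\F_2$ is the sum of the coordinates, and $s$ reduces to $(0,1)$ or $(1,0)$. So $\res(sx)=1$. We also have $s^{-1}R\cap\BB_{-1}=0$: a nonzero element $\alpha$ of this group would give $[R:\alpha sR]=2^{m+\deg\alpha}<2^m$, against the claim with $j=0$. By Proposition \ref{key}(2), the term with $j=0$ has degree $\kappa/2^m$. By the claim and Proposition \ref{key}(1), the other terms have degree at most $\kappa/2^{m+1}$. So the sum is not zero.
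\end{proof}

\begin{proof}[Proof of Main Theorem 1 for $q=2$]
We continue the proof begun in \S\ref{quadratic}. Thus $t$ is a torsion point of $\rho^\Omega$, $y=\sum_{\sigma\in D}t^\sigma$, $\beta=1$ and $W=\overline R^\times$. The ring $\overline R$ is $A/(M)$ in statement (1) and $A/(M)\times R/\gp$ in statement (2). It is nonzero and has at most three maximal ideals with residue field $\F_2$. The hypotheses say precisely that it is not isomorphic to $\F_2\times\F_2$.

Suppose that $0\neq r\in\overline R$ satisfies $\ell(Wr)=0$. By Lemma \ref{units}, $\ell$ vanishes on the ideal $Ir$, so $Ir=0$. Hence $\overline R/{\rm Ann}(r)\cong\F_2^{\,n}$ with $1\leq n\leq3$. The form $z\mapsto\ell(zr)$ is nondegenerate on this ring, so it is the sum of the coordinates. It vanishes at $z=1$, so $n=2$. We have shown that
\begin{equation}\label{bad}
r\neq0,\quad \ell(Wr)=0\quad\Longrightarrow\quad\overline R/{\rm Ann}(r)\cong\F_2\times\F_2.
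\end{equation}
Taking $r=1$ shows that $\ell(W)\neq0$, so Lemma \ref{stab} applies and $y$ is nonconstant.

By \eqref{fixed} and Lemma \ref{descent}, it remains to show that no $w_0\neq1$ in $W$ fixes $y$. If one does, then $r=w_0-1$ satisfies the hypothesis of \eqref{bad}, by the proof of Lemma \ref{stab}. In statement (2), $r$ has component $0$ in $R/\gp=\F_2$. So in both statements the annihilator of $t_r$ contains $\gm$. By \eqref{bad}, it is the contraction of $(f-1,T^2+T)$. Lemma \ref{nonzero} now gives
\[ y^{w_0}-y=\sum_{\sigma\in D}(t_r)^\sigma\neq0, \]
a contradiction.
\end{proof}

\begin{exam}\label{counter}
Take $q=2$ and ${\tt a}=M=T^2+T$. The affine curve $f^2+{\tt a}f+1=0$ is smooth, so $R=A_\infty$. The field $K$ has genus $1$ and four rational places: $\infty_1$, $\infty_2$, and the two primes dividing $\gm$. So $[K_\gm:K]=4$ and $[K_{\gM,1}:K]=2$. Also $\kappa=\#(\Omega\cap\BB_0)=2$. By Case 1 of Lemma \ref{nonzero}, $t_0$ and $t_1$ have degrees $-2$ and $0$. Apply Proposition \ref{key}(2) to uniformizers at the two primes dividing $\gm$, which lie in distinct nontrivial ideal classes. It shows that the other two conjugates of $t_0$ both have degree $1$, so their sum has degree at most $0$. Thus $\Tr(t^\qt)$ has no poles. It is a constant, and does not generate $K_{\gM,1}$ even over $K$. So the exception in Main Theorem 1(1), and the hypothesis of Theorem \ref{tracetheo}, cannot be removed.

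For the other exception take $q=2$ and ${\tt a}=M=T$. Then $R=\F_2[f]$ and $\rho^{\ga_0}$ is the Carlitz module, so $\Tr(t^\qt)=f+1$ and $y_f=f$. Their sum is $1$, and $\F_2(T,1)\neq K_\gM$.
\end{exam}

\end{document}
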